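# Multi-species chemotaxis without reciprocity: well-posedness, critical masses and blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic-elliptic Keller–Segel system for $N$ species in the plane, with an arbitrary real interaction matrix $A$. No symmetry is assumed, so there is no free energy and no second moment identity. For equal diffusivities, we prove that all solutions are global if and only if $-A$ is semimonotone. The condition is sufficient for all diffusivities, and gives a bound that depends on the data only through the masses. We then find the exact critical masses for every matrix with no repulsion inside a cycle of attraction. This class contains all non-negative matrices and the two-species conflict. For $N$ species in cyclic pursuit, the critical surface lies on no algebraic hypersurface of degree less than $N$.

## 1. Introduction

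### 1.1. Background

This paper concerns $N$ populations in $\mathbb R^2$, with densities $u_1,\dots,u_N$. Each population diffuses and releases a chemical, and each may be attracted or repelled by any of the $N$ chemicals. We begin with what is known about the three kinds of interaction.

(1) *Self-attraction.* For one species with diffusivity $d$ and sensitivity $a>0$, the Keller–Segel equation has the critical mass $8\pi d/a$. Solutions are global up to and including this mass, and finite-time blow-up occurs above it [JL, BDP, We].

(2) *Mutual attraction.* Wolansky [W1] introduced a multi-species model that has a free energy when the interaction matrix $(a_{ij})$ is symmetric. For non-negative entries, this energy is controlled by the logarithmic Hardy–Littlewood–Sobolev inequality for systems [SW]. With unit diffusivities, the resulting conditions on the masses $M_i$ involve the quadratic polynomials $\sum_{i\in J}M_i(8\pi-\sum_{j\in J}a_{ij}M_j)$. See [EVC] for two species and [HT, KW1, KW2] for any number.

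(3) *Repulsion.* Tao and Winkler [TW] proved boundedness in dimensions $n\le3$ for two species without self-interaction, at least one of which avoids the other. Li and Yao [LY] treated mutual repulsion with Lotka–Volterra competition in every dimension. Their key observation is that a repellent solving $c-\Delta c=v$ enters the $L^p$ estimates only through $\Delta c=c-v\le c$, and that $c$ is of lower order. Since this needs no variational structure, we take it as our starting point.

### 1.2. Multi-species system with attraction and repulsion

Let $d_i>0$ and $\gamma\ge0$, and let $A=(a_{ij})$ be any real $N\times N$ matrix. We study
$$
\partial_tu_i=d_i\Delta u_i-\sum_{j=1}^Na_{ij}\nabla\cdot(u_i\nabla c[u_j])\quad\text{in }\mathbb R^2\times(0,T). \tag{1.1}
$$
Here $c[\rho]=G_\gamma*\rho$ solves $\gamma c-\Delta c=\rho$, where $G_0=-\frac1{2\pi}\log|x|$ and $G_\gamma$ is the Bessel kernel for $\gamma>0$. Species $i$ is attracted by species $j$ if $a_{ij}>0$, and repelled by it if $a_{ij}<0$.

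The initial data are non-negative and belong to $L^1\cap L^\infty$. Their masses form the vector $M=(M_1,\dots,M_N)$, some entries of which may vanish. Inequalities between vectors are componentwise. We write $|\sigma|=\sum_i\sigma_i$ for $\sigma\ge0$, and $\|u\|_\infty=\sup_x\sum_iu_i$.

Much less is known when the interactions are not reciprocal. Wolansky [W2] studied steady states for the *conflict* $a_{12}a_{21}<0$. He and Tadmor [HT] considered (1.1) with $d_i=1$ and $\gamma=0$, and identified the loss of the free energy and of the second moment identity as the main difficulty. They proved global existence and decay for *essentially dissipative* matrices, for which the species can be ordered so that each is attracted only by earlier ones. Their result also rests on the sign of the repulsive terms. It excludes self-attraction and all cycles of attraction. To our knowledge, neither the matrices that allow blow-up nor the critical masses of general non-reciprocal systems have been determined.

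### 1.3. Our results

We address three questions.

(a) For which matrices are all solutions global, whatever their masses?

(b) When blow-up is possible, what replaces the critical mass $8\pi$?

(c) Is the threshold still quadratic in the masses?

For question (a), call $A$ *dispersive* if
$$
\text{for every }\sigma\ge0,\ \sigma\ne0,\text{ there is an }i\text{ with }\sigma_i>0\text{ and }(A\sigma)_i\le0 .
$$
In linear complementarity theory, this says that $-A$ is *semimonotone* [CPS].

**Theorem 1.1.** *Let $A$ be any real matrix.*

*(i) Suppose that $A$ is dispersive or, more generally, that no $\sigma\neq0$ with $0\le\sigma\le M$ satisfies*
$$
(A\sigma)_i\ge4\pi d_i\quad\text{for all }i\text{ with }\sigma_i>0. \tag{1.2}
$$
*Then every solution of (1.1) with masses $M$ is global, and*
$$
\|u(t)\|_\infty\le C\,(t^{-1}+\gamma)\quad\text{for all }t>0, \tag{1.3}
$$
*where $C$ depends only on $A$, $M$ and the $d_i$.*

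*(ii) Suppose that $A$ is not dispersive. Then for $\gamma=0$ there is a nonzero steady state, so (1.3) fails. If $d_1=\dots=d_N$, then for every $\gamma\ge0$ some solution blows up in finite time.*

In the setting of [HT], all solutions are therefore global if and only if $A$ is dispersive. As an example, take four species with equal diffusivities and indices modulo 4. Let $a_{i,i+1}=1$ and $a_{i,i+2}=-\beta$, with all other entries zero. If $A\sigma$ is positive on the support of $\sigma\neq 0$ and $\beta\ge0$, then this support is full, and summing the components gives $\beta<1$. Hence blow-up is excluded exactly when $\beta\ge1$, although this matrix is never essentially dissipative.

The answer to question (b) is given in terms of radial steady states. For $m=m(s)\in\mathbb R^N$, set
$$
\mathcal L^A_im=4\pi d_i\,s\,m_i''+m_i'\sum_ja_{ij}m_j .
$$
A *profile* of $A$ is a bounded function $m\in C^2([0,\infty);\mathbb R^N)$ with
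$$
m\not\equiv0,\qquad m(0)=0,\qquad m'\ge0,\qquad \mathcal L^Am=0 .
$$
It describes the steady state $u_i(x)=m_i'(\pi|x|^2)$ of (1.1) with $\gamma=0$, whose masses are $m(\infty)$.

Let $\hat A$ be the matrix obtained by deleting the cross-repulsion: $\hat a_{ii}=a_{ii}$, and $\hat a_{ij}=\max\{a_{ij},0\}$ for $i\ne j$. Define
$$
\mathcal B=\{M:\ m(\infty)\le\theta M\text{ for some profile }m\text{ of }\hat A\text{ and some }\theta\in(0,1)\}.
$$
Draw an arrow $i\to j$ whenever $i\ne j$ and $a_{ij}>0$. The following condition says that there is no repulsion inside a cycle of attraction:

> **(H)** If $i\ne j$, and each can be reached from the other along arrows, then $a_{ij}\ge0$.

**Theorem 1.2.** *Let $A$ be any real matrix, and let $\gamma\ge0$.*

*(i) If $M\notin\mathcal B$, then every solution with masses $M$ is global. If no profile of $\hat A$ has $m(\infty)\le M$, then (1.3) holds as well.*

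*(ii) If (H) holds and $M\in\mathcal B$, then some smooth, radial, compactly supported data with masses $M$ lead to finite-time blow-up.*

Under (H), this decides every mass vector, including the critical ones. The threshold depends neither on $\gamma$ nor on the strength of the cross-repulsion. For the conflict it is explicit.

**Corollary 1.3.** *Let $N=2$ and $a_{12}a_{21}<0$. All solutions with masses $M$ are global if and only if $a_{11}M_1\le8\pi d_1$ and $a_{22}M_2\le8\pi d_2$.*

Question (c) has a negative answer once there are three species.

**Theorem 1.4.** *Let $N\ge2$, $d_i=1$ and $a_{i,i+1}=1$, with indices modulo $N$ and all other entries zero.*

*(i) Blow-up requires $M_i>4\pi$ for all $i$. If $N-1$ of the masses exceed $4\pi$, then blow-up is possible when the remaining mass is large enough.*

*(ii) For equal masses, blow-up is possible exactly when their common value exceeds $8\pi$.*

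*(iii) No nonzero polynomial of degree less than $N$ vanishes on $\partial\mathcal B$.*

We do not determine the exact critical masses when (H) fails. If (H) fails and the diffusivities are unequal, we also do not prove that a non-dispersive matrix allows finite-time blow-up.

The proofs apply the observation of [LY] on each superlevel set of a density, where the isoperimetric inequality gives sharp constants. This use of level sets goes back to Talenti [Ta], and to Díaz, Nagai and Rakotoson [DN, DNR] for one chemotactic species. For Theorem 1.1 we combine it with two known strategies: deriving universal bounds from Liouville theorems [PQS], and studying a minimal counterexample [KM]. The blow-up proof uses radial mass functions, as in [JL].

### 1.4. Organization of the paper

Section 2 contains the level-set inequality, and Section 3 proves Theorem 1.1(i). Section 4 proves Theorem 1.2 and Theorem 1.1(ii). Section 5 treats conflict and cyclic pursuit.

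## 2. Local theory and level-set estimates

### 2.1. Standard facts

Since $|\nabla G_\gamma|\le(2\pi|x|)^{-1}$, we have
$$
\|\nabla c[\rho]\|_{L^\infty}\le C\|\rho\|_{L^1}^{1/2}\|\rho\|_{L^\infty}^{1/2}. \tag{2.1}
$$
The usual contraction argument for Duhamel's formula gives a unique maximal solution $u\in C([0,T_{\max});L^1)$, bounded on compact subintervals. It conserves masses and radial symmetry. If $T_{\max}<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\uparrow T_{\max}$.

For $t>0$ the solution is smooth, and its derivatives are bounded locally uniformly in time. It tends to zero at infinity, and $u_i>0$ if $M_i>0$. The scaling $u\mapsto\lambda u(\sqrt\lambda x,\lambda t)$ preserves the masses and replaces $\gamma$ by $\lambda\gamma$.

We also use Aronson's estimates [Ar]. Suppose that $|b|\le K\tau^{-1/2}$ on a time interval of length $\tau$. Then the fundamental solution of $\partial_t\rho=d\Delta\rho-\nabla\cdot(b\rho)$ across this interval satisfies
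$$
\frac1{C\tau}e^{-C|x-y|^2/\tau}\le\Gamma(x,y)\le\frac C\tau,\qquad C=C(d,K). \tag{2.2}
$$

### 2.2. Mass on superlevel sets

Let $u_i^*(\cdot,t)$ be the decreasing rearrangement of $u_i(\cdot,t)$ on $(0,\infty)$, and define the continuous function
$$
k_i(s,t)=\sup_{|E|=s}\int_Eu_i(x,t)\,dx=\int_0^su_i^*(r,t)\,dr .
$$
We call a set $E$ of area $s$ *optimal* for $u_i$ if $\{u_i>u_i^*(s)\}\subset E\subset\{u_i\ge u_i^*(s)\}$. Such a set attains the supremum. Put
$$
b_i(E)=-\sum_ja_{ij}\int_E\Delta c[u_j],\qquad C_0=\max_i\sum_j|a_{ij}|M_j,\qquad \omega(s)=\int_{\pi|x|^2<s}G_1 .
$$
The function $\omega$ is continuous and increasing, with $\omega(0)=0$ and $\omega\le1$. The next lemma is the form in which we use the idea of [LY].

**Lemma 2.1.** *If $|E|=s$, then*
$$
0\le\gamma\int_Ec[u_j]\le M_j\,\omega(\gamma s) \tag{2.3}
$$
*and $|b_i(E)|\le C_0$. If $E$ is optimal for $u_i$, then*
$$
b_i(E)\le\sum_j\hat a_{ij}k_j(s,t)+C_0\,\omega(\gamma s). \tag{2.4}
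$$

*Proof.* For $\gamma=0$ the middle term of (2.3) is understood to be zero. For $\gamma>0$, the kernel $G_\gamma(x)=G_1(\sqrt\gamma x)$ is positive and radially decreasing. Its integral over a set of area $s$ is therefore largest for the centered disc, which gives (2.3). Since $-\Delta c[u_j]=u_j-\gamma c[u_j]$, we obtain $|b_i(E)|\le C_0$.

For (2.4), first let $j\ne i$. If $a_{ij}<0$, we use $\Delta c[u_j]\le\gamma c[u_j]$ and (2.3). If $a_{ij}\ge0$, we use $-\Delta c[u_j]\le u_j$ and $\int_Eu_j\le k_j$. For $j=i$, we use (2.3) and the equality $\int_Eu_i=k_i$. ∎

**Lemma 2.2.** *Let $M_i>0$, $s_0>0$ and $0<t_0<T_{\max}$. Let $\phi$ be $C^2$ near $(s_0,t_0)$. Suppose that $k_i\le\phi$ near this point for $t\le t_0$, with equality at the point. If $E$ is an optimal set of area $s_0$ for $u_i(\cdot,t_0)$, then at $(s_0,t_0)$ we have $\partial_s\phi>0$ and*
$$
\partial_t\phi\le4\pi d_i\,s\,\partial_s^2\phi+b_i(E)\,\partial_s\phi. \tag{2.5}
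$$

*Proof.* Write $\rho=u_i(\cdot,t_0)$. As $\rho$ is Lipschitz, $\rho^*$ is locally Lipschitz on $(0,\infty)$. Thus $k_i$ is $C^1$ in $s$, and $\partial_s\phi(s_0,t_0)=\rho^*(s_0)=:\ell>0$.

**Step 1. Diffusion.** Let $D(s)=-\int_{E_s}\Delta\rho$, where $E_s$ is optimal with area $s$. This does not depend on the choice of $E_s$, because $\Delta\rho=0$ almost everywhere on each level set. The sets can be chosen nested, so $D$ is Lipschitz. We claim that
$$
D(s)\ge-4\pi s\,(\rho^*)'(s)\quad\text{for a.e. }s. \tag{2.6}
$$

Suppose $\rho^*(s)$ is a regular value, with level curve $\Sigma$. Then
$$
D(s)=\int_\Sigma|\nabla\rho|,\qquad -\frac1{(\rho^*)'(s)}=\int_\Sigma|\nabla\rho|^{-1}.
$$
By the Cauchy–Schwarz and isoperimetric inequalities, the product is at least $4\pi s$. By Sard's theorem, $\rho^*$ maps the remaining $s$ into a null set, so $(\rho^*)'=0$ at almost all of them. There $D\ge0$, by approximation from higher regular levels. This proves (2.6).

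If $D(s_0)<-4\pi s_0\,\partial_s^2\phi(s_0,t_0)$, then (2.6) makes $(k_i-\phi)(\cdot,t_0)$ strictly convex near its local maximum $s_0$, which is impossible. Hence
$$
\int_E\Delta\rho\le4\pi s_0\,\partial_s^2\phi(s_0,t_0).
$$

**Step 2. Drift and time derivative.** The function $(\rho-\ell)_+$ is Lipschitz with compact support, so
$$
\int_E\nabla\cdot(\rho\nabla c[u_j])=\int_{\mathbb R^2}\nabla\cdot\big((\rho-\ell)_+\nabla c[u_j]\big)+\ell\int_E\Delta c[u_j]=\ell\int_E\Delta c[u_j].
$$
For $t\le t_0$ close to $t_0$ we have $\int_Eu_i(t)\le\phi(s_0,t)$, with equality at $t_0$. Therefore $\partial_t\phi\le\int_E\partial_tu_i$. Integrating (1.1) over $E$ now gives (2.5). ∎

## 3. Global well-posedness for general interactions

By an *ancient solution* we mean a nonzero bounded solution of (1.1) with $\gamma=0$ on $\mathbb R^2\times(-\infty,0]$, with finite masses. For fixed $M$, let
$$
\alpha_*=\inf\{|\sigma|:\ \sigma\le M\text{ is the mass vector of an ancient solution}\},
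$$
with $\inf\emptyset=\infty$. We will show that $\alpha_*=\infty$ under the hypothesis of Theorem 1.1(i).

### 3.1. Regularization below the minimal mass

**Lemma 3.1.** *Let $u^n$ solve (1.1) on $[-T_n,0]$ with parameter $\gamma_n$, where $T_n\to\infty$ and $\gamma_n\to0$. Suppose that the masses are at most $M$, that $\|u^n(t)\|_\infty\le2$, and that $|u^n(0,0)|\ge\frac12$. Then a subsequence converges locally uniformly to an ancient solution with masses at most $M$. Moreover, $\alpha_*$ is attained if it is finite.*

*Proof.* The drifts are uniformly bounded by (2.1). Parabolic Hölder estimates therefore give a locally uniformly convergent subsequence, whose limit $u$ is nonzero. Fatou's lemma bounds its masses.

We have $\nabla G_{\gamma_n}\to\nabla G_0$ pointwise, with the common bound $(2\pi|x|)^{-1}$. Mass at distance greater than $R$ contributes only $O(1/R)$ to a drift. Hence the drifts converge pointwise, and we can pass to the limit in Duhamel's formula.

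For the last claim, take a minimizing sequence. Rescale each member to have supremum 1, and translate it in space and time so that $|u^n(0,0)|\ge\frac12$. The limit has total mass at most $\alpha_*$. ∎

**Lemma 3.2.** *Suppose that a solution with masses at most $M$ satisfies $\|u(t)\|_\infty\le K/(t-t_0)$ on $(t_0,t_0+\tau]$. Then for all $z\in\mathbb R^2$, $R\ge1$ and $t_1,t_2\in[t_0,t_0+\tau]$,*
$$
\int_{B(z,R\sqrt\tau)}|u(t_1)|\le\int_{B(z,2R\sqrt\tau)}|u(t_2)|+\frac{C(1+\sqrt K)}R ,
$$
*where $C$ depends only on $A$, $M$ and the $d_i$.*

*Proof.* Let $\psi$ be a standard cutoff between the two balls. By (2.1),
$$
\Big|\frac d{dt}\int\psi|u|\Big|\le\frac C{R^2\tau}+\frac{C\sqrt K}{R\sqrt{\tau(t-t_0)}} .
$$
Integration in time gives the claim. ∎

**Lemma 3.3.** *For each $\alpha<\alpha_*$ there are $K,L\ge1$ with the following property. Let $u$ be a solution on $[t_0,t_0+\tau]$ with masses at most $M$, where $\gamma\tau\le1$. If*
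$$
\sup_z\int_{B(z,L\sqrt\tau)}|u(t_0)|\le\alpha,
$$
*then $\|u(t)\|_\infty\le K/(t-t_0)$ on $(t_0,t_0+\tau]$.*

*Proof.* Suppose that for each $n$ there is a counterexample $u^n$ with $K=n$, $L=2n$ and $t_0=0$. Let $t_n$ be the first time at which $t\|u^n(t)\|_\infty=n$. Lemma 3.2 on $[0,t_n]$ gives
$$
\sup_z\int_{B(z,n\sqrt{t_n})}|u^n(t_n)|\le\alpha+Cn^{-1/2}. \tag{3.1}
$$
Let $z_n$ be a maximum point of $|u^n(t_n)|$, put $\lambda_n=t_n/n$, and set
$$
v^n(x,t)=\lambda_nu^n(z_n+\sqrt{\lambda_n}\,x,\ t_n+\lambda_nt),\qquad -n/2\le t\le0 .
$$
Then $\|v^n(t)\|_\infty\le2$ and $|v^n(0,0)|=1$, and the rescaled parameter $\gamma$ is at most $1/n$. By Lemma 3.1 and (3.1), there is an ancient solution with masses at most $M$ and total mass at most $\alpha$. This contradicts $\alpha<\alpha_*$. ∎

### 3.2. Ancient solutions of minimal mass

**Proposition 3.4.** *If an ancient solution has masses $\sigma\le M$ with $|\sigma|=\alpha_*$, then $\sigma$ satisfies (1.2).*

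The idea is that minimality forces almost all the mass to stay in one cluster, which may move and change size. Large superlevel sets of $u_i$ contain this cluster, so they feel only the net attraction $(A\sigma)_i$. If this is below $4\pi d_i$, then species $i$ leaks away.

*Proof.* Suppose that $\sigma_i>0$ and $(A\sigma)_i<4\pi d_i$. Choose $q\in(0,\frac12)$ and $\eta\in(0,\sigma_i/4)$ such that
$$
(A\sigma)_i+2\eta\max_j|a_{ij}|\le4\pi d_i(1-2q). \tag{3.2}
$$
Let $K,L$ be given by Lemma 3.3 for $\alpha=|\sigma|-\eta$. All constants below are independent of $t$.

**Step 1. Locating the cluster.** Fix $t\le0$ and consider
$$
g(\tau)=\max_z\int_{B(z,L\sqrt\tau)}|u(t-\tau)| .
$$
This function is continuous, and tends to zero as $\tau\to0$. If $g(\tau)\le\alpha$ for all $\tau$, then Lemma 3.3 gives $\|u(t)\|_\infty\le K/\tau$ for all $\tau$. This is impossible, since $\sigma\neq0$.

Hence $g(\tau)=\alpha$ for some $\tau>0$. Let $z$ attain the maximum. At time $t-\tau$, the total mass outside $B(z,L\sqrt\tau)$ equals $\eta$. Lemma 3.3 still applies, and gives
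$$
\|u(t')\|_\infty\le\frac K{t'-(t-\tau)}\quad\text{for }t-\tau<t'\le t .
$$
By Lemma 3.2, there is a constant $R$ such that the ball $B=B(z,R\sqrt\tau)$ satisfies
$$
\int_{\mathbb R^2\setminus B}|u(t')|\le2\eta\quad\text{for }t-\tau\le t'\le t. \tag{3.3}
$$
In particular $\int_Bu_i(t-\tau/2)\ge\sigma_i/2$. The drifts are bounded by $C\tau^{-1/2}$ on $[t-\tau/2,t]$, so (2.2) yields
$$
u_i(x,t)\ge\frac1{C\tau}e^{-C|x-z|^2/\tau}. \tag{3.4}
$$

**Step 2. The drift on large superlevel sets.** By (3.4), we have $u_i(\cdot,t)\ge c_1/\tau$ on $B$ for some $c_1>0$. Let $E$ be optimal for $u_i(\cdot,t)$, and suppose that $B\not\subset E$. Then the level of $E$ is at least $c_1/\tau$, so $|E|\le\sigma_i\tau/c_1$. Using (3.4) again,
$$
\int_{\mathbb R^2\setminus E}u_i\ge\int_{\pi|y|^2\ge\sigma_i/c_1}\frac1Ce^{-C|y|^2}\,dy=:2\varepsilon .
$$
Here $0<\varepsilon<\sigma_i$, and $\varepsilon$ does not depend on $t$.

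Consequently, every optimal set with $\int_Eu_i\ge\sigma_i-\varepsilon$ contains $B$. For such a set, (3.2) and (3.3) give
$$
b_i(E)=\sum_ja_{ij}\int_Eu_j\le4\pi d_i(1-2q). \tag{3.5}
$$

**Step 3. Comparison.** Fix $t_0<0$, and for $t_0<t\le0$ define
$$
\lambda(t)=2\pi d_iq\,(t-t_0),\qquad\phi(s,t)=\sigma_i-\varepsilon+\varepsilon\Big(\frac s{\lambda(t)}\Big)^q .
$$
We claim that $k_i<\phi$ for $0\le s\le\lambda(t)$. This holds for small $s$, uniformly in $t$, because $u$ is bounded. It holds at $s=\lambda(t)$ because $u_i>0$.

If the claim fails, there is thus a first contact with $0<s<\lambda(t)$. At this point $k_i\ge\sigma_i-\varepsilon$. Since $s\,\partial_s^2\phi=(q-1)\partial_s\phi$, Lemma 2.2 and (3.5) imply
$$
\partial_t\phi\le-4\pi d_iq\,\partial_s\phi .
$$
But $\partial_t\phi=-(\lambda's/\lambda)\,\partial_s\phi\ge-2\pi d_iq\,\partial_s\phi$, and $\partial_s\phi>0$. This proves the claim.

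Letting $t_0\to-\infty$ gives $k_i(s,t)\le\sigma_i-\varepsilon$ for all $s$. This contradicts $k_i(s,t)\to\sigma_i$ as $s\to\infty$. ∎

**Proof of Theorem 1.1(i).** Lemma 3.1 and Proposition 3.4 show that $\alpha_*=\infty$. We may therefore use Lemma 3.3 with $\alpha=|M|$, and its hypothesis on balls then holds automatically. Applying it on $[t-\tau,t]$ with $\tau=\min\{t,1/\gamma\}$ gives (1.3) for $t<T_{\max}$. Hence $T_{\max}=\infty$. ∎

## 4. Critical masses and blow-up

Both parts of Theorem 1.2 use the substitution that classically relates regular and singular radial Liouville equations. If $P(z)=p\,m(z^p)$ with $p>0$, then for any matrix $A$,
$$
\mathcal L_i^AP(z)=4\pi d_i(p-1)P_i'(z)+p^3z^{p-1}(\mathcal L^A_im)(z^p). \tag{4.1}
$$
A steady state thus gives a strict supersolution for $p<1$, and a strict subsolution for $p>1$.

### 4.1. Global existence up to the threshold

A *barrier* for a vector $\mu\ge0$ is a function $m\in C^2([0,1];\mathbb R^N)$ such that, for every $i$,
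$$
m_i(0)=0,\qquad m_i'>0,\qquad m_i(1)>\mu_i,\qquad\mathcal L_i^{\hat A}m=0 .
$$

**Lemma 4.1.** *If no profile of $\hat A$ has $m(\infty)\le\mu$, then $\mu$ has a barrier.*

*Proof.* For $U\in C([0,1];\mathbb R^N)$ and $n\ge1$, put $m(s)=\int_0^sU$ and
$$
W_i(s)=\frac1{4\pi d_i}\int_0^s\frac{(\hat Am(r))_i}r\,dr,\qquad\Phi^n_i(U)=\Big(\mu_i+\frac1n\Big)\frac{e^{-W_i}}{\int_0^1e^{-W_i}} .
$$
Since $|W_i'|\le C\|U\|_{C^0}$, the map $\Phi^n$ is continuous and compact. Any fixed point gives a barrier.

Suppose that no $\Phi^n$ has a fixed point. By Schaefer's theorem, there are $U^n=\tau_n\Phi^n(U^n)$ with $0<\tau_n\le1$ and $L_n:=\max_{i,s}U^n_i(s)\ge n$. These functions are positive, and
$$
4\pi d_i\,s\,(U_i^n)'=-U_i^n\,(\hat Am^n)_i,\qquad m_i^n\le\mu_i+\frac1n. \tag{4.2}
$$
Thus $|s(\log U_i^n)'|\le C$, so the values of $U_i^n$ on $[s/2,s]$ are comparable. The bound on $m_i^n$ then gives $sU_i^n(s)\le C$. In particular, $L_n$ is attained at a point $s\le C/L_n$.

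The functions $V^n(z)=L_n^{-1}U^n(z/L_n)$ satisfy (4.2) on $[0,L_n]$, with $m^n$ replaced by their primitives. They obey $0<V_i^n\le1$, and hence $|(V_i^n)'|\le C$. Some component equals 1 at a point of $[0,C]$. A subsequence therefore converges locally uniformly to a nonzero limit. Its primitive is a profile of $\hat A$ with masses at most $\mu$, which is a contradiction. ∎

**Proposition 4.2.** *Suppose that $\mu$ has a barrier. Let $s_1\in(0,\infty]$, and assume that $k(s_1,t)\le\mu$ for all $t<T_{\max}$, where $k(\infty,t)=M$. Then $T_{\max}=\infty$, and*
$$
\|u(t)\|_\infty\le C(t^{-1}+\gamma+s_1^{-1}),
$$
*with $C$ depending only on $A$, $M$, $\mu$ and the $d_i$.*

*Proof.* **Step 1. An expanding supersolution.** Let $m$ be the barrier. Choose $p\in(\frac12,1)$ with $p\,m_i(1)>\mu_i$ for all $i$, and set $P(z)=p\,m(z^p)$. Each $P_i$ is comparable to $z^p$ on $[0,1]$. By (4.1), there is $\delta>0$ with
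$$
\mathcal L_i^{\hat A}P\le-3\delta P_i' .
$$
Choose $s_*>0$ with $C_0\omega(s_*)\le\delta$, and define
$$
\frac1{\lambda(t)}=\frac1{\delta t}+\frac\gamma{s_*}+\frac1{s_1},\qquad\phi_i(s,t)=P_i\Big(\frac s{\lambda(t)}\Big).
$$
Then $0\le\lambda'\le\delta$, $\lambda\le s_1$ and $\gamma\lambda\le s_*$.

**Step 2. Comparison.** We claim that $k_i<\phi_i$ for all $i$ and $0<s\le\lambda(t)$. Fix $T<T_{\max}$. The inequality holds for small $s$, uniformly in $0<t\le T$, because $k_i\le s\|u(t)\|_\infty$ and $p<1$. It holds at $s=\lambda(t)$ because $k_i\le\mu_i<P_i(1)$ there.

At a first contact we would have $k_i=\phi_i$ for some $i$, and $k_j\le\phi_j$ for all $j$. The off-diagonal entries of $\hat A$ are non-negative, so (2.4) and (2.5) give
$$
\partial_t\phi_i\le\mathcal L_i^{\hat A}\phi+\delta\,\partial_s\phi_i\le-2\delta\,\partial_s\phi_i .
$$
This contradicts $\partial_t\phi_i=-(\lambda's/\lambda)\,\partial_s\phi_i\ge-\delta\,\partial_s\phi_i$.

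**Step 3. The uniform bound.** We now have $k_j(s,t)\le C\min\{1,(s/\lambda(t))^p\}$ for all $s$. Since $p>\frac12$,
$$
|\nabla c[u_j]|\le\frac1{2\pi}\int_0^\infty\frac{k_j(\pi r^2,t)}{r^2}\,dr\le C\lambda(t)^{-1/2}.
$$
Also $\lambda(t/2)\ge\lambda(t)/2$. We apply (2.2) on $[t-\tau,t]$ with $\tau=\min\{t/2,\lambda(t)\}$, and obtain $\|u(t)\|_\infty\le C/\tau$. ∎

**Proof of Theorem 1.2(i).** The second assertion follows from Lemma 4.1 and Proposition 4.2, with $\mu=M$ and $s_1=\infty$.

For the first assertion, we show that no species can concentrate all of its mass in finite time. Choose $S>0$ such that $S\|u(0)\|_\infty<M_i/2$ whenever $M_i>0$. For such an $i$, put $y=1-s/S$ and
$$
\phi(s,t)=M_i\Big(1-\frac12e^{-\kappa t}y^2\Big),\qquad0\le s\le S .
$$
Then $k_i<\phi$ at $t=0$, at $s=0$, and, by positivity, at $s=S$. At a first contact, (2.5) and $|b_i|\le C_0$ would give
$$
\frac{\kappa S}2\,y^2\le-4\pi d_i(1-y)+C_0\,y .
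$$
For large $\kappa$ this fails for every real $y$. Hence $k(S/2,t)\le(1-\frac18e^{-\kappa t})M$.

If $T_{\max}<\infty$, it follows that $k(S/2,t)\le\theta M$ on $[0,T_{\max})$ for some $\theta<1$. As $M\notin\mathcal B$, Lemma 4.1 provides a barrier for $\theta M$. Proposition 4.2 then gives $T_{\max}=\infty$, a contradiction. ∎

### 4.2. Blow-up above the threshold

For $J\subset\{1,\dots,N\}$, let $A_J$ denote the corresponding principal submatrix.

**Proposition 4.3.** *Let $J\neq\emptyset$, and suppose that $A_J$ has non-negative off-diagonal entries. Let $m\in C^2([0,\infty);\mathbb R^J)$ satisfy*
$$
m_i(0)=0,\qquad m_i'>0,\qquad m_i(\infty)<M_i,\qquad\mathcal L_i^{A_J}m\ge0\qquad(i\in J).
$$
*Then some smooth, radial, compactly supported data with masses $M$ lead to finite-time blow-up.*

*Proof.* **Step 1. A strict subsolution with a decaying tail.** Choose $p>1$ with $p\,m_i(\infty)<M_i$ for $i\in J$, and set $P(z)=p\,m(z^p)$. By (4.1), there is $\delta>0$ such that
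$$
4\pi d_i\frac{zP_i''}{P_i'}+(A_JP)_i\ge6\delta\quad\text{for }z>0 .
$$
In particular $zP_i''/P_i'\ge-C$. Hence $P_i'\ge2^{-C}P_i'(z)$ on $[z,2z]$, and so $zP_i'(z)$ is bounded.

Put $\beta=\delta/(4\pi\max_id_i)$ and
$$
H_i(z)=\int_0^zP_i'(r)(1+\kappa r)^{-\beta}\,dr .
$$
Then $zH_i''/H_i'\ge zP_i''/P_i'-\beta$, and $H\to P$ uniformly as $\kappa\to0$. Fixing a small $\kappa>0$, we have
$$
\mathcal L_i^{A_J}H\ge4\delta H_i',\qquad zH_i'(z)\le Cz^{-\beta},\qquad H_i(z)\le Cz,\qquad H_i(\infty)<M_i. \tag{4.3}
$$

**Step 2. Choice of the data.** For a radial solution, the functions $w_i(s,t)=\int_{\pi|x|^2<s}u_i$ satisfy
$$
\partial_tw_i=\mathcal L^A_iw+e_i\,\partial_sw_i,\qquad|e_i|\le C_0\,\omega(\gamma s), \tag{4.4}
$$
by (2.3). Fix $S>0$ with $C_0\omega(\gamma S)\le\delta$, and let $T>0$ be small.

For $i\in J$, take data supported in $\{\pi|x|^2\le S/2\}$, so concentrated that $w_i(s,0)\ge H_i(s/T^2)$. This is possible by (4.3). For $j\notin J$, take data supported in $\{\pi|x|^2\ge2S\}$. Suppose that $T_{\max}>T$.

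Radial symmetry and (2.3) give $|\nabla c[u_j]|\le M_j/(2\pi|x|)$. Testing (1.1) against radial cutoffs, we find
$$
w_i(S,t)\ge M_i-C_1t\quad(i\in J),\qquad w_j(S,t)\le C_1t\quad(j\notin J),
$$
where $C_1$ is independent of $T$. Set $h(t)=2T^{\beta/2}-(T-t)^{\beta/2}>0$. If $T$ is small, then for $i\in J$, $s\le S$ and $t\le T$,
$$
w_i(S,t)>H_i(\infty)>h(t),\qquad\sum_{j\notin J}|a_{ij}|w_j\le\delta,\qquad h(t)\sum_{j\in J}|a_{ij}|\le\delta. \tag{4.5}
$$

**Step 3. Comparison.** For $i\in J$, define
$$
\phi_i(s,t)=H_i(z)-h(t),\qquad z=\frac s{(T-t)^2}.
$$
We claim that $w_i>\phi_i$ on $[0,S]\times[0,T)$. This holds at $t=0$, at $s=0$ and at $s=S$. At a first contact, $w_i=\phi_i$ for some $i\in J$, and $w_j\ge\phi_j$ for all $j\in J$. Then (4.3)–(4.5) give
$$
\partial_t\phi_i\ge\partial_tw_i\ge(4\delta-3\delta)\,\partial_s\phi_i>0. \tag{4.6}
$$
On the other hand,
$$
\partial_t\phi_i=\frac{2s}{T-t}\,\partial_s\phi_i-\frac\beta2(T-t)^{\beta/2-1}.
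$$
If $2s\le\delta(T-t)$, this contradicts (4.6). Otherwise $z>\delta/(2(T-t))$, and
$$
\frac{2s}{T-t}\,\partial_s\phi_i=\frac{2zH_i'(z)}{T-t}\le C(T-t)^{\beta-1},
$$
with $C$ independent of $T$. For small $T$ we get $\partial_t\phi_i<0$, which again contradicts (4.6). This proves the claim.

Letting $t\uparrow T$ gives $w_i(s,T)\ge H_i(\infty)-h(T)>0$ for every $s\in(0,S]$. This is impossible for a bounded density, so $T_{\max}\le T$. ∎

**Proof of Theorem 1.2(ii).** Let $m$ be a profile of $\hat A$ with $m(\infty)\le\theta M$, where $\theta<1$. Each $m_i'$ solves a linear first-order equation with a continuous coefficient, so it is either identically zero or everywhere positive. Let $I$ be the set of indices for which it is positive.

Among the nonempty sets $J\subset I$ with no arrow from $J$ to $I\setminus J$, choose a minimal one. By minimality, any two of its elements can be reached from each other. Condition (H) then gives $A_J=\hat A_J$. Moreover, $\hat a_{ij}=0$ for $i\in J$ and $j\in I\setminus J$. Hence $(m_i)_{i\in J}$ is a profile of $A_J$, and Proposition 4.3 applies. ∎

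**Remark 4.4.** If a profile $m$ of $\hat A$ has no vanishing component, then its mass vector $\sigma$ is exactly critical. Indeed, $\theta\sigma\in\mathcal B$ for $\theta>1$ by definition. For $\theta<1$ and large $R$, the function $m(R\,\cdot)$ is a barrier for $\theta\sigma$. Proposition 4.2 and Theorem 1.2(ii), both applied to $\hat A$, then give $\theta\sigma\notin\mathcal B$. By the definition of $\mathcal B$, it follows that $\sigma\notin\mathcal B$ as well.

**Proof of Theorem 1.1(ii).** Among the nonzero $\sigma\ge0$ for which $A\sigma$ is positive on the support of $\sigma$, choose one with minimal support $J$. The convex set
$$
Q=\{\xi\in\mathbb R^J:\ (A_J\xi)_i>0\text{ for all }i\in J\}
$$
meets the open positive orthant. By minimality it does not meet the boundary of the orthant, so it lies in the open orthant. Thus $Q$ contains no line. It follows that $A_J$ is invertible, and that $A_J^{-1}$ maps positive vectors to positive vectors. (This matrix fact is known; see [TsW].)

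Set $u_j=0$ for $j\notin J$. If $(A_J\xi)_i=8\pi d_i$ for $i\in J$, then $m_i(s)=\xi_is/(1+s)$ is a profile of $A$. This gives the steady state.

Now let all $d_i$ equal $d$, and choose $\xi$ with $(A_J\xi)_i=1$. Then $u_i=\xi_i\rho$ solves (1.1) whenever
$$
\partial_t\rho=d\Delta\rho-\nabla\cdot(\rho\nabla c[\rho]).
$$
This scalar equation has solutions that blow up, by Proposition 4.3 with $m(s)=8\pi d\,s/(1+s)$. ∎

## 5. Conflict and cyclic pursuit

### 5.1. Two species in conflict

**Proof of Corollary 1.3.** We may assume that $a_{12}>0>a_{21}$. Then (H) holds and $\hat a_{21}=0$. For any profile of $\hat A$, either $m_2$ is a one-species profile, or $m_2\equiv0$ and $m_1$ is one.

Integrating the one-species equation gives
$$
4\pi d_i(sm_i'-m_i)+\tfrac12a_{ii}m_i^2=0 .
$$
As $m_i$ is bounded, $sm_i'\to0$ along some sequence $s\to\infty$. Hence $a_{ii}m_i(\infty)=8\pi d_i$.

Conversely, if $a_{ii}>0$, then $m_i=\frac{8\pi d_i}{a_{ii}}\frac s{1+s}$, with the other component zero, is a profile. Therefore
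$$
\mathcal B=\{a_{11}M_1>8\pi d_1\}\cup\{a_{22}M_2>8\pi d_2\},
$$
and Theorem 1.2 applies. ∎

### 5.2. Cyclic pursuit

**Proof of Theorem 1.4.** Here $A=\hat A$, so blow-up is possible exactly for $M\in\mathcal B$. Part (ii) follows from Remark 4.4 with $m_i=8\pi s/(1+s)$.

**Step 1. Necessity in (i).** A profile satisfies $4\pi sm_i''=-m_i'm_{i+1}$. If $m_i\not\equiv0$ and $m_{i+1}(\infty)\le4\pi$, then $sm_i'$ is positive and nondecreasing, so $m_i$ is unbounded. Going around the cycle, we see that every component of a profile has mass greater than $4\pi$.

**Step 2. Sufficiency in (i).** By cyclic symmetry, we may assume that $M_1,\dots,M_{N-1}>4\pi(1+2\varepsilon)$ for some $\varepsilon>0$. Let $f(s)=1-(1+s)^{-\varepsilon}$. Since $f$ is concave and increases to 1, there is $R>0$ with
$$
(1+2\varepsilon)f(s)\ge(1+\varepsilon)\frac s{s+R}\quad\text{for all }s\ge0. \tag{5.1}
$$
For $m_i(s)=\sigma_if(s/\lambda_i)$, the inequality $\mathcal L_i^Am\ge0$ reads
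$$
m_{i+1}(s)\ge4\pi(1+\varepsilon)\frac s{s+\lambda_i}. \tag{5.2}
$$
For $i<N$, take $\sigma_i=4\pi(1+2\varepsilon)$ and $\lambda_i=R^{N-1-i}$. Take also $\lambda_N=R^{N-1}$. Then (5.1) gives (5.2) for all $i\ne N-1$. For $i=N-1$, it holds once $\sigma_N$ is large. Proposition 4.3 now gives blow-up for $M_N>\sigma_N$.

**Step 3. The degree of the critical surface.** Use the coordinates $\xi_l=M_l-4\pi$, and let $F\not\equiv0$ be a polynomial that vanishes on $\partial\mathcal B$. It is not constant, so it has degree $r\ge1$ in some variable $\xi_i$. Let $F_r\not\equiv0$ be the coefficient of $\xi_i^r$.

Fix $j\ne i$, and fix positive values of $\xi_l$ for $l\ne i,j$. For large $\xi_i$, let $\zeta(\xi_i)$ be the infimum of the $\xi_j$ for which $M\in\mathcal B$. By (i), we have $\zeta\ge0$, and $\zeta(\xi_i)\to0$ as $\xi_i\to\infty$. The points with $\xi_j=\zeta(\xi_i)$ lie on $\partial\mathcal B$.

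Evaluate $\xi_i^{-r}F$ at these points and let $\xi_i\to\infty$. This shows that $F_r$ vanishes on a relatively open subset of $\{\xi_j=0\}$, so $\xi_j$ divides $F_r$. As this holds for every $j\ne i$, we conclude that $\deg F\ge r+N-1\ge N$. ∎
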